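\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\usepackage{hyperref}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Av}{\mathbb{E}}

\begin{document}

\title{The smallest program for the teleportation of a multi-phase gate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Several parties each hold a qubit, and Charlie is to apply to these qubits a diagonal gate with $k$ independent phases, which reach him only as a program state. He may announce a failure, but otherwise the gate has to be exact. We find how large the program must be if he is to succeed with probability $p$. For every $k$ and $p$, the smallest program dimension lies between $\sqrt{p}$ and $1/p$ times the binomial coefficient $\binom{k/(1-p)}{k}$. The lower bound holds for arbitrary program states and arbitrary protocols. The upper bound is attained with local correction operations, whether the parties send Charlie their qubits or use teleportation. At fixed $p$, the optimal program has a constant number of qubits per phase, while programming the phases separately requires about $\log_{2}k$ qubits per phase.
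\end{abstract}

\maketitle

\section{Introduction}

Shared entanglement and classical messages suffice to transfer a quantum state \cite{bennett}, and also to carry out a gate \cite{gottesman}. The choice of gate can itself be stored in a quantum state, called a program. A finite program cannot implement a continuous family of gates both exactly and with certainty \cite{nielsen}, but it can do so exactly if an announced failure is allowed. For a gate with a single phase, a program of dimension $N$ gives a success probability of $(N-1)/N$ \cite{vidal,hzb}.

Ali and Hillery recently applied this idea to gates on separated qubits \cite{ali}. In their scheme a controller, Charlie, entangles a system of his own with the qubits and applies phases to it at a later time. He then measures it, and the holders of the qubits make local corrections. They gave a program with success probability $(N-1)/N$ for the CPHASE($\theta$) gate. They also showed that, if Charlie has an $m$-level system, local corrections allow him to implement the multi-qubit gates
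\begin{equation}
\label{gate}
U_{\theta}|x\rangle = e^{i\theta_{\lambda(x)}}|x\rangle .
\end{equation}
Here $x$ is a string of bits, and $\lambda(x)$ is a label with $m$ possible values, for example the number of ones in $x$ modulo $m$. We number the labels $0,\ldots,k$, where $k=m-1$, and set $\theta_{0}=0$. This leaves $k$ independent phases.

Suppose that all $k$ phases are to be supplied by a program. How large does it have to be? One can use a separate program for each phase \cite{hzb}, but to reach a success probability $p$ this takes a total dimension of at least $[k/\ln(1/p)]^{k}$. Lower bounds follow from work on approximate processors \cite{yang,hashimoto}. For fixed $k$ and small $\epsilon=1-p$, the bound of Ref.~\cite{hashimoto} gives a dimension of at least $\epsilon^{-k/2+o(1)}$, so even the exponents differ. The optimality results of Refs.~\cite{sbz,sz} fix the number of times the gate is used in preparing the program, and they do not bound programs of a given dimension that are prepared in other ways.

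Let $N_{\min}(k,p)$ be the smallest dimension of a program that implements the gates in Eq.~(\ref{gate}) with probability at least $p$. Our main result is that, for all $k\geq 1$ and $0<p<1$,
\begin{equation}
\label{main}
\sqrt{p}\,\binom{k/(1-p)}{k}\leq N_{\min}(k,p)\leq \frac{1}{p}\binom{k/(1-p)}{k} ,
\end{equation}
where $\binom{z}{k}=z(z-1)\cdots(z-k+1)/k!$ for real $z$. It holds whether $p$ is the worst-case probability or the average over the phases. The ratio of the two bounds does not depend on $k$. For $p\geq 1/2$ they fix the length of the optimal program to within $1.5$ qubits, and for $p\geq 0.99$ they fix its dimension to within $2\%$.

We start with the simplified problem in which the parties send their qubits to Charlie, and construct a program that gives the upper bound. We then prove the lower bound, which is the principal new step, by removing the phases one at a time. Finally, we show that the same program can be used when the parties keep their qubits and use teleportation.

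\section{Simplified problem}

\subsection{Examples}

Let Alice and Bob each have a qubit, and let Charlie have a qutrit in which he records the number of ones. As in Ref.~\cite{ali}, he returns the qubits, and his remaining task is to multiply $|q\rangle_{c}$ by $e^{i\theta_{q}}$ for $q=0,1,2$. The CPHASE gate corresponds to $\theta_{1}=0$, but we now let both $\theta_{1}$ and $\theta_{2}$ be arbitrary.

Give Charlie a program whose basis states $|a_{0}a_{1}a_{2}\rangle_{d}$ describe two particles in three modes,
\begin{eqnarray}
&&\frac{1}{\sqrt{6}}\big( |200\rangle + e^{i\theta_{1}}|110\rangle + e^{i\theta_{2}}|101\rangle + e^{2i\theta_{1}}|020\rangle \nonumber\\
&&\qquad +\, e^{i(\theta_{1}+\theta_{2})}|011\rangle + e^{2i\theta_{2}}|002\rangle \big) .
\end{eqnarray}
If his qutrit is in the state $|q\rangle_{c}$, he removes a particle from mode $q$, provided there is one. He then measures the total number of particles. If he finds one particle, the program is left in the unnormalized state
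\begin{equation}
\frac{e^{i\theta_{q}}}{\sqrt{6}}\left( |100\rangle + e^{i\theta_{1}}|010\rangle + e^{i\theta_{2}}|001\rangle \right) ,
\end{equation}
which depends on $q$ only through the desired phase. He therefore succeeds with probability $1/2$ using six dimensions. Two separate programs would need $3\times 4=12$ dimensions to do as well.

For the general case, define the polynomials
\begin{equation}
b_{j}(x)=\binom{x+j}{j}=\prod_{i=1}^{j}\frac{x+i}{i} ,\qquad b_{0}(x)=1 .
\end{equation}
For $j\geq 1$ they are increasing and convex on $x\geq -1$, and $b_{j}(-1)=0$. There are $b_{k}(n)$ ways $a=(a_{0},\ldots,a_{k})$ of placing $n$ particles in $k+1$ modes, and we take the program to be
\begin{equation}
\label{program}
|\theta;n\rangle_{d}=\frac{1}{\sqrt{b_{k}(n)}}\sum_{a_{0}+\cdots+a_{k}=n} e^{i a\cdot\theta}|a\rangle_{d} .
\end{equation}
Controlled by $|q\rangle_{c}$, Charlie lowers $a_{q}$ by one if $a_{q}\geq 1$ and does nothing otherwise. For each $q$ this map of basis states is one-to-one, so the operation is an isometry. Every configuration of $n-1$ particles is reached exactly once. If Charlie finds $n-1$ particles, he has therefore performed
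\begin{equation}
|q\rangle_{c}|\theta;n\rangle_{d}\rightarrow \sqrt{\frac{b_{k}(n-1)}{b_{k}(n)}}\; e^{i\theta_{q}}|q\rangle_{c}|\theta;n-1\rangle_{d} .
\end{equation}
For all values of the phases, then, we have
\begin{equation}
\label{achieve}
N=b_{k}(n), \qquad p=\frac{n}{n+k} .
\end{equation}
For $k=1$ this is the program of Refs.~\cite{vidal,hzb,ali,sz}. For larger $k$ it is modeled on the storage protocol of Sedl\'ak, Bisio and Ziman \cite{sbz} for arbitrary $d\times d$ unitaries, which obeys Eq.~(\ref{achieve}) with $d^{2}-1$ in place of $k$.

The correction step is that of Ref.~\cite{ali}, which we write for a general finite abelian group $\Gamma$ with $m$ elements. There are $\ell$ parties, party $i$ is assigned an element $g_{i}\in\Gamma$, and $\lambda(x)=\sum_{i}x_{i}g_{i}$. We assume that every element of $\Gamma$ occurs as a label. The choice $\Gamma=\mathbb{Z}_{2}^{\ell}$ gives all diagonal gates on $\ell$ qubits. Charlie turns the input $\sum_{x}c_{x}|x\rangle$ into
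\begin{equation}
\label{entangled}
\sum_{x}c_{x}|x\rangle|\lambda(x)\rangle_{c}
\end{equation}
and returns the qubits. After using the program, he measures in the basis $m^{-1/2}\sum_{q}\chi(q)|q\rangle_{c}$, where $\chi$ runs over the characters of $\Gamma$. The result $\chi$ multiplies $|x\rangle$ by $\prod_{i}\chi^{*}(g_{i})^{x_{i}}$, which is undone if party $i$ applies $|0\rangle\langle 0|+\chi(g_{i})|1\rangle\langle 1|$.

Let us compare this with the use of $k$ separate programs of dimensions $N_{q}$. The condition $\prod_{q}(1-1/N_{q})\geq p$ implies $\sum_{q}1/N_{q}\leq\ln(1/p)$. The inequality of the arithmetic and geometric means then gives $\prod_{q}N_{q}\geq[k/\ln(1/p)]^{k}$, as stated earlier. For $m=6$ and $p=0.9$ this exceeds $2.4\times 10^{8}$, while Eq.~(\ref{achieve}) with $n=45$ gives $2\,118\,760$. According to Eq.~(\ref{main}), no program of dimension below $2\times 10^{6}$ will do. We now turn to the proof of this.

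\subsection{When a small program is possible}

We allow any protocol whose only dependence on $\theta$ is through a state $\xi_{\theta}$ on an $N$-dimensional space $\mathcal{H}_{d}$. Any classical information about $\theta$ counts as part of this state. The state may be mixed, and it need not depend continuously on $\theta$. Ancillas, shared entanglement and communication are unrestricted. The successful runs are then described by a trace-nonincreasing operation from the program and the qubits to the qubits, with Kraus operators $S_{\mu}$. We require that for every input $|v\rangle$ the output be proportional to $U_{\theta}|v\rangle$.

Let $p$ be the success probability averaged over uniformly distributed phases, and let
\begin{equation}
\nu=\frac{kp}{1-p},\qquad \Phi_{j}(r)=\int_{r-1}^{r}b_{j}(x)\,dx \quad (r\geq 0).
\end{equation}
We shall show that
\begin{equation}
\label{lower}
N\geq\Phi_{k}(\nu)\geq b_{k}(\nu-1/2) .
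\end{equation}
The second inequality is just the convexity of $b_{k}$. Note that the program in Eq.~(\ref{program}) has $\nu=n$ and $N=b_{k}(\nu)$.

Let $\psi$ be an eigenvector of $\xi_{\theta}$ with nonzero eigenvalue. Since the output is pure, each $S_{\mu}(\psi\otimes|v\rangle)$ is proportional to $U_{\theta}|v\rangle$. An operator for which every vector is an eigenvector is a multiple of the identity, so
\begin{equation}
S_{\mu}(\psi\otimes|v\rangle)=\gamma_{\mu}U_{\theta}|v\rangle ,
\end{equation}
with $\gamma_{\mu}$ independent of $|v\rangle$. Choose a string $x^{(q)}$ with label $q$ for each $q$, and define operators on $\mathcal{H}_{d}$ by
\begin{equation}
A_{q}\psi=\sum_{\mu}|\mu\rangle\,\langle x^{(q)}|S_{\mu}(\psi\otimes|x^{(q)}\rangle) .
\end{equation}
They have norm at most one. For the eigenvectors just considered, $A_{q}\psi=e^{i\theta_{q}}A_{0}\psi$, and the success probability is $p(\theta)=\Tr(\xi_{\theta}A_{0}^{\dagger}A_{0})$.

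This suggests that we define the nested subspaces
\begin{equation}
E_{j}=\{\psi\,|\,A_{q}\psi=e^{i\theta_{q}}A_{0}\psi\ {\rm for}\ 1\leq q\leq j\} .
\end{equation}
We have $E_{0}=\mathcal{H}_{d}$, the subspace $E_{j}$ depends on $\theta_{1},\ldots,\theta_{j}$, and $E_{k}$ contains the support of $\xi_{\theta}$. The projection onto $E_{j}$ is a measurable function of the phases, because it is the limit as $\delta\rightarrow 0$ of $\delta(\delta+H)^{-1}$, where $H=\sum_{q=1}^{j}(A_{q}-e^{i\theta_{q}}A_{0})^{\dagger}(A_{q}-e^{i\theta_{q}}A_{0})$.

Multiplying all of the $A_{q}$ by $\eta<1$ leaves the subspaces unchanged and replaces $p$ by $\eta^{2}p$. Since we can let $\eta\rightarrow 1$ at the end, we may assume that $\|A_{0}\|<1$. For a subspace $E$, let $P_{E}$ be the compression of $A_{0}^{\dagger}A_{0}$ to $E$, and let
\begin{equation}
T_{E}=P_{E}(I-P_{E})^{-1}
\end{equation}
be the corresponding operator for the odds of success. Writing $\Av$ for the average over the phases, we define
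\begin{equation}
F_{j}=\Av\,\Tr_{E_{j}}\Phi_{j}(jT_{E_{j}}) .
\end{equation}

Because $\Phi_{0}=1$, we have $F_{0}=N$. At the other end, $P_{E_{k}}$ has an eigenvalue that is at least $p(\theta)$. The function $u\mapsto\Phi_{k}(ku/(1-u))$ is positive, increasing and convex, so Jensen's inequality gives $F_{k}\geq\Phi_{k}(\nu)$. Equation~(\ref{lower}) will therefore follow from
\begin{equation}
\label{chain}
F_{0}\geq F_{1}\geq\cdots\geq F_{k} .
\end{equation}

If the program were a superposition of occupation-number states, we would be looking for a set of lattice points that grows as little as possible under $k+1$ shifts. Counting problems of this kind go back to Macaulay \cite{macaulay}. A general program has no such basis, and we need an operator inequality in place of counting. The strategy of iterating an operator-valued inequality in one variable is familiar from the work of Laptev and Weidl on Schr\"odinger operators \cite{laptev}.

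\subsection{An inequality for a single phase}

Let $A$ and $B$ be operators from a finite-dimensional space $E$ to a second space, with $\|A\|<1$ and $\|B\|\leq 1$. Set $P=A^{\dagger}A$ and $R=I-P$, let $\{e_{i}\}$ be an orthonormal eigenbasis of $P$ with eigenvalues $p_{i}$, and let
\begin{equation}
E_{\varphi}=\{\psi\in E\,|\,B\psi=e^{i\varphi}A\psi\} .
\end{equation}
Let $V(\varphi)$ be a bounded measurable family of operators on $E$ such that the range of $V(\varphi)$ lies in $E_{\varphi}$, and define
\begin{equation}
K=\Av\,V(\varphi)V(\varphi)^{\dagger},\qquad G(\varphi)=V(\varphi)^{\dagger}RV(\varphi) .
\end{equation}
Finally, let $s(y)$ be a continuous, nonnegative and nondecreasing function on $y\geq 0$ for which $ys(y)$ is convex, and let $\Psi(y)=\int_{0}^{y}s(y')\,dy'$. We claim that, with $K_{i}=\langle e_{i}|K|e_{i}\rangle$,
\begin{equation}
\label{key}
\sum_{i}\left[\Psi(K_{i})-\Psi(p_{i}K_{i})\right]\leq\Av\,\Tr\Psi(G(\varphi)) .
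\end{equation}

We need two facts about positive operators of finite rank. The first is the formula for the derivative of a trace function,
\begin{equation}
\label{deriv}
\Tr\Psi(Y+Z)-\Tr\Psi(Y)=\int_{0}^{1}\Tr[Z\,s(Y+\tau Z)]\,d\tau .
\end{equation}
The second is that, for a unit vector $f$ and $c>0$,
\begin{equation}
\label{rankone}
Y\geq c|f\rangle\langle f|\quad\Rightarrow\quad\langle f|s(Y)|f\rangle\geq s(c) .
\end{equation}
To see this, note that $f$ lies in the support of $Y$. Taking the expectation of the hypothesis in the vector $Y^{-1}f$ gives $\langle f|Y^{-1}|f\rangle\leq 1/c$. The function $s(1/u)$ is nonincreasing. It is also convex, since it equals $u\,w(1/u)$ for the convex function $w(y)=ys(y)$. Jensen's inequality then gives $\langle f|s(Y)|f\rangle\geq s(1/\langle f|Y^{-1}|f\rangle)\geq s(c)$.

Now let $\mathcal{L}$ be the space of square-integrable functions of $\varphi$ with values in $E$, with the measure $d\varphi/2\pi$. Let $M$ be multiplication by $e^{i\varphi}$, and define $J:\mathcal{L}\rightarrow E$ by $Jf=\Av\,V(\varphi)f(\varphi)$. Then $JJ^{\dagger}=K$, and the condition on the range of $V$ says that $BJ=AJM$. With $f_{i}=J^{\dagger}e_{i}$, so that $\|f_{i}\|^{2}=K_{i}$, we define
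\begin{eqnarray}
X&=&J^{\dagger}PJ=\sum_{i}p_{i}|f_{i}\rangle\langle f_{i}| ,\nonumber\\
D&=&J^{\dagger}RJ=\sum_{i}(1-p_{i})|f_{i}\rangle\langle f_{i}| .
\end{eqnarray}
Since $\|B\|\leq 1$, we have
\begin{equation}
\label{shift}
M^{\dagger}XM=J^{\dagger}B^{\dagger}BJ\leq J^{\dagger}J=X+D .
\end{equation}
Consider the finite-rank operators
\begin{equation}
X_{0}=X,\qquad X_{l+1}=M(X_{l}+D)M^{\dagger} .
\end{equation}
By Eq.~(\ref{shift}) and induction, $X_{l}\geq X$ for all $l$. We shall bound the growth of $\Tr\Psi(X_{l})$ from below and from above.

For the bound from below, note that for each $i$
\begin{equation}
X_{l}+\tau D\geq[p_{i}+\tau(1-p_{i})]\,|f_{i}\rangle\langle f_{i}| .
\end{equation}
Using the unitarity of $M$ together with Eqs.~(\ref{deriv}) and (\ref{rankone}), we find
\begin{eqnarray}
\label{growth}
&&\Tr\Psi(X_{l+1})-\Tr\Psi(X_{l})\nonumber\\
&&\quad=\sum_{i}(1-p_{i})\int_{0}^{1}\langle f_{i}|s(X_{l}+\tau D)|f_{i}\rangle\,d\tau\nonumber\\
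&&\quad\geq\sum_{i}(1-p_{i})K_{i}\int_{0}^{1}s\big([p_{i}+\tau(1-p_{i})]K_{i}\big)\,d\tau\nonumber\\
&&\quad=\sum_{i}\left[\Psi(K_{i})-\Psi(p_{i}K_{i})\right] .
\end{eqnarray}
Consequently, $\Tr\Psi(X_{L})$ is at least $L$ times the left-hand side of Eq.~(\ref{key}).

For the bound from above, let $C$ be multiplication by $C(\varphi)=R^{1/2}V(\varphi)$, which commutes with $M$. We have $D=C^{\dagger}\Pi_{0}C$, where $\Pi_{0}$ projects onto the constant functions. Therefore
\begin{equation}
X_{L}=M^{L}XM^{-L}+C^{\dagger}\Pi C ,
\end{equation}
where $\Pi=\sum_{l=1}^{L}M^{l}\Pi_{0}M^{-l}$ projects onto the Fourier modes $1,\ldots,L$. By Eq.~(\ref{deriv}),
\begin{equation}
\label{remainder}
\Tr\Psi(X_{L})\leq\Tr\Psi(C^{\dagger}\Pi C)+s(\|C\|^{2}+\|X\|)\Tr X ,
\end{equation}
and the last term does not depend on $L$. The operators $C^{\dagger}\Pi C$ and $\Pi CC^{\dagger}\Pi$ have the same nonzero eigenvalues. Since $\Psi$ is convex, we can apply Jensen's inequality to each eigenvector of the latter in the range of $\Pi$, as in Berezin's inequality \cite{berezin}. This gives
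\begin{eqnarray}
\label{toeplitz}
\Tr\Psi(C^{\dagger}\Pi C)&\leq&\Tr[\Pi\,\Psi(CC^{\dagger})\,\Pi]\nonumber\\
&=&L\,\Av\,\Tr\Psi(C(\varphi)C(\varphi)^{\dagger})\nonumber\\
&=&L\,\Av\,\Tr\Psi(G(\varphi)) ,
\end{eqnarray}
where the last step uses $G(\varphi)=C(\varphi)^{\dagger}C(\varphi)$. Combining Eqs.~(\ref{growth}), (\ref{remainder}) and (\ref{toeplitz}), dividing by $L$, and letting $L\rightarrow\infty$ proves Eq.~(\ref{key}).

\subsection{Removing the phases one at a time}

Fix $j$ and $\theta_{1},\ldots,\theta_{j}$. We apply Eq.~(\ref{key}) with $E=E_{j}$, taking $A$ and $B$ to be the restrictions of $A_{0}$ and $A_{j+1}$ to $E$. Then $\varphi=\theta_{j+1}$ and $E_{\varphi}=E_{j+1}$. Let $P_{\varphi}$ and $T_{\varphi}$ denote $P_{E_{\varphi}}$ and $T_{E_{\varphi}}$, and let $R_{\varphi}=I-P_{\varphi}$. All three are operators on $E_{\varphi}$, and they commute.

We first take $j=0$. Choose $s(y)=\max(y-1,0)$, and let $V(\varphi)$ be $R_{\varphi}^{-1/2}$ on $E_{\varphi}$ and zero on its orthogonal complement. Then $G(\varphi)$ is a projection, and the right-hand side of Eq.~(\ref{key}) vanishes. Every term on the left is nonnegative, and it is positive if $K_{i}>1$. Hence $K_{i}\leq 1$ for all $i$, and
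\begin{equation}
\label{first}
\dim E\geq\Tr K=\Av\,\Tr_{E_{\varphi}}(I+T_{\varphi}) .
\end{equation}
Since $\Phi_{1}(r)=r+1/2$, this shows that $F_{0}\geq F_{1}$.

Now take $j\geq 1$. We define $s(y)\geq 0$ by
\begin{equation}
y=b_{j}(s-1)=\frac{s(s+1)\cdots(s+j-1)}{j!} .
\end{equation}
Logarithmic differentiation shows that
\begin{equation}
\label{monotone}
ys'(y)=\left(\sum_{i=0}^{j-1}\frac{1}{s(y)+i}\right)^{-1}
\end{equation}
is increasing in $y$. It follows that $(ys)'=s+ys'$ is increasing, so this choice of $s$ is allowed. An integration by parts gives, for $r\geq -1$,
\begin{equation}
\label{parts}
\Psi(b_{j}(r))=(r+1)b_{j}(r)-\int_{-1}^{r}b_{j}(x)\,dx .
\end{equation}

Let $\Lambda_{\varphi}=(j+1)T_{\varphi}$. We choose
\begin{equation}
V(\varphi)=R_{\varphi}^{-1/2}\,b_{j}(\Lambda_{\varphi})^{1/2}
\end{equation}
on $E_{\varphi}$, and zero on its orthogonal complement. Then $G(\varphi)=b_{j}(\Lambda_{\varphi})$ on $E_{\varphi}$. Since $(I+jP_{\varphi})R_{\varphi}^{-1}=I+\Lambda_{\varphi}$, we also have
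\begin{equation}
\sum_{i}(1+jp_{i})K_{i}=\Av\,\Tr_{E_{\varphi}}[(I+\Lambda_{\varphi})b_{j}(\Lambda_{\varphi})] .
\end{equation}
Subtracting Eq.~(\ref{key}) from this equation, we obtain
\begin{equation}
\label{dual}
\sum_{i}W_{p_{i}}(K_{i})\geq\Av\,\Tr_{E_{\varphi}}\Omega(\Lambda_{\varphi}) ,
\end{equation}
where, making use of Eq.~(\ref{parts}),
\begin{eqnarray}
W_{u}(y)&=&(1+ju)y-\Psi(y)+\Psi(uy) ,\nonumber\\
\Omega(r)&=&\int_{-1}^{r}b_{j}(x)\,dx .
\end{eqnarray}
It remains to compare these two functions with $\Phi_{j}$ and $\Phi_{j+1}$.

Fix $0\leq u<1$. By Eq.~(\ref{monotone}), $y^{2}s'(y)$ is increasing, so $W_{u}''(y)=-s'(y)+u^{2}s'(uy)\leq 0$ and $W_{u}$ is concave. Let $r=ju/(1-u)$, which means that $u=r/(r+j)$, and let $y_{0}=b_{j}(r)$. Then $uy_{0}=b_{j}(r-1)$, so that $s(y_{0})=r+1$ and $s(uy_{0})=r$. We find
\begin{equation}
W_{u}'(y_{0})=1+ju-(r+1)+ur=0 ,
\end{equation}
and $y_{0}$ is the maximum of $W_{u}$. By Eq.~(\ref{parts}), the value there is
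\begin{eqnarray}
W_{u}(y_{0})&=&(r+j)b_{j}(r-1)-rb_{j}(r)+\Phi_{j}(r)\nonumber\\
&=&\Phi_{j}(r) .
\end{eqnarray}
The left-hand side of Eq.~(\ref{dual}) is therefore at most $\Tr_{E}\Phi_{j}(jT_{E})$.

For the right-hand side, Pascal's rule gives
\begin{equation}
\Phi_{j+1}'(r)=b_{j+1}(r)-b_{j+1}(r-1)=b_{j}(r)=\Omega'(r) .
\end{equation}
For $-1\leq x\leq 0$ we have $b_{j+1}(x)=b_{j}(x)(x+j+1)/(j+1)\leq b_{j}(x)$, so $\Phi_{j+1}(0)\leq\Omega(0)$. Hence $\Phi_{j+1}(r)\leq\Omega(r)$ for all $r\geq 0$, and Eq.~(\ref{dual}) yields
\begin{equation}
\Tr_{E}\Phi_{j}(jT_{E})\geq\Av\,\Tr_{E_{\varphi}}\Phi_{j+1}((j+1)T_{\varphi}) .
\end{equation}
Averaging over $\theta_{1},\ldots,\theta_{j}$ gives $F_{j}\geq F_{j+1}$. This proves Eq.~(\ref{chain}), and with it Eq.~(\ref{lower}).

We can now derive Eq.~(\ref{main}). Note that $\nu+k=k/(1-p)$, so the binomial coefficient appearing there is $b_{k}(\nu)$, and that $\nu/(\nu+k)=p$. Because $1/x$ is convex,
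\begin{eqnarray}
\ln\frac{b_{k}(\nu)}{b_{k}(\nu-1/2)}&\leq&\frac{1}{2}\sum_{i=1}^{k}\frac{1}{\nu+i-1/2}\nonumber\\
&\leq&\frac{1}{2}\int_{\nu}^{\nu+k}\frac{dx}{x}=\frac{1}{2}\ln\frac{1}{p} .
\end{eqnarray}
Together with Eq.~(\ref{lower}) this gives the lower bound. For the upper bound we use Eq.~(\ref{achieve}) with $n=\lceil\nu\rceil$. The success probability is then at least $p$ for every $\theta$, and the dimension is at most
\begin{equation}
b_{k}(\nu+1)=\frac{\nu+k+1}{\nu+1}\,b_{k}(\nu)\leq\frac{b_{k}(\nu)}{p} .
\end{equation}

Let us look at some consequences. If the dimension is fixed at $N=b_{k}(n)$, Eqs.~(\ref{achieve}) and (\ref{lower}) show that the best success probability obeys
\begin{equation}
\label{half}
\frac{n}{n+k}\leq p_{\max}\leq\frac{n+1/2}{n+1/2+k} .
\end{equation}
Thus no change in the program or the protocol can gain more than half a particle over Eq.~(\ref{program}). For fixed $k$ and $\epsilon=1-p\rightarrow 0$, Eq.~(\ref{main}) gives
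\begin{equation}
\label{smalleps}
N_{\min}=\frac{1}{k!}\left(\frac{k}{\epsilon}\right)^{k}[1+O(\epsilon)] ,
\end{equation}
which is smaller by a factor of $k!$ than the dimension of $k$ separate programs. For fixed $p$ and $k\rightarrow\infty$, Stirling's formula gives
\begin{equation}
\label{largek}
\log_{2}N_{\min}=\frac{h(p)}{1-p}\,k-\frac{1}{2}\log_{2}k+O(1) ,
\end{equation}
where $h(p)=-p\log_{2}p-(1-p)\log_{2}(1-p)$. For example, an arbitrary diagonal gate on $\ell$ qubits can be programmed with $p=1/2$ using $2^{\ell+1}-\ell/2+O(1)$ qubits, and this is the minimum.

In the smallest cases, the slack in the step from $F_{0}$ to $F_{1}$ can be used to get exact answers. For $k=1$, Eq.~(\ref{first}) and Jensen's inequality give $N\geq 1/(1-p)$. The probability $(N-1)/N$ in Ref.~\cite{ali} is therefore optimal, as Vidal, Masanes and Cirac suggested for their program \cite{vidal}. For $k=2$ and $p=1/2$, Eq.~(\ref{first}) gives $N\geq F_{1}+\frac{1}{2}\Av\dim E_{1}$, and applied to $E_{1}$ it gives $\Av\dim E_{1}\geq 2$. Since $F_{1}\geq\Phi_{2}(2)=53/12$, we have $N>5$, so the six-dimensional program in our first example is the smallest possible.

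\section{Multi-phase gate using teleportation}

The lower bound made no assumption about where the qubits are located, so it also applies when the parties keep them. To see that the upper bound applies as well, we only need to produce the state in Eq.~(\ref{entangled}) by means of prior entanglement. We use the standard method for nonlocal controlled operations and their extension to groups \cite{eisert,reznik,yu}.

Before the inputs or the phases are known, Charlie prepares $\ell+1$ systems, each with $m$ levels, in the state
\begin{equation}
\frac{1}{m^{\ell/2}}\sum_{y\in\Gamma^{\ell}}|y_{1}\rangle\cdots|y_{\ell}\rangle\,|y_{1}+\cdots+y_{\ell}\rangle_{c} ,
\end{equation}
and he sends the $i$th system to party $i$. That party applies the controlled shift
\begin{equation}
|x_{i}\rangle|y_{i}\rangle\rightarrow|x_{i}\rangle|y_{i}-x_{i}g_{i}\rangle ,
\end{equation}
measures the $m$-level system in the computational basis, and reports the result $r_{i}$ to Charlie. Only the term with $y_{i}=r_{i}+x_{i}g_{i}$ survives, and its amplitude does not depend on $x$. The normalized state is then
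\begin{equation}
\sum_{x}c_{x}|x\rangle\,|\lambda(x)+r_{1}+\cdots+r_{\ell}\rangle_{c} .
\end{equation}
Charlie subtracts $r_{1}+\cdots+r_{\ell}$ and obtains Eq.~(\ref{entangled}) with certainty. When the program arrives he proceeds as before, and the parties make the same local corrections.

Equation~(\ref{main}) therefore holds in this setting too. Note that the system Charlie keeps still has only $m$ levels. For Alice and Bob it is a qutrit, while the teleportation protocol of Ref.~\cite{ali} uses four levels. The price is that Alice and Bob each receive a qutrit from him instead of a qubit.

\section{Conclusion}

We have found the size of the smallest program with which a controller can apply $k$ independent phases to separated qubits, exactly and with probability $p$. The upper and lower bounds differ by a factor of $p^{-3/2}$ for every $k$. They give the leading constant as $p\rightarrow 1$, and they give the program length up to an additive constant as $k\rightarrow\infty$. The program that attains the upper bound needs only controlled shifts, measurements and local corrections, and it can be used with or without teleportation.

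Two questions remain open. We have not shown that the half particle in Eq.~(\ref{half}) can be removed for $k\geq 2$, which would make the program in Eq.~(\ref{program}) exactly optimal for its dimension. In addition, our proof uses the fact that the gates commute. It would be interesting to know whether Eq.~(\ref{main}), with $k=d^{2}-1$, also holds for the set of all $d\times d$ unitaries, for which the upper bound follows from Ref.~\cite{sbz}.

\end{document}
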